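\documentclass[a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kag}{K_{\mathrm{Ag}}}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[$C^2$ regularity of aggregation patches]{%
  A short proof of the persistence of $C^2$ regularity
  for aggregation patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Cantero and Maga\~na that a planar aggregation patch with $C^2$ boundary keeps this regularity for all time. The cross product of the tangent vectors at two boundary particles solves a linear ordinary differential equation, whose forcing is controlled by the $C^{1,3/4}$ regularity of the curve. We integrate it and let the particles merge. The argument needs no $W^{2,p}$ theory, no second derivatives of the velocity and no principal values. We also give a short proof of their classification of the kernels $L(\nabla N)$ that preserve $C^2$ boundaries.
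\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Several models of fluid motion and of biological swarming describe a scalar carried by a velocity field that it generates through a convolution. When the scalar is the characteristic function of a domain, the problem reduces to the motion of a curve, and one asks which degrees of smoothness the curve retains. This paper concerns the class $C^2$, for which the answer depends on the kernel.

Given a bounded domain $D_0\subset\R^2$, we study the problem
\begin{equation}\label{transport}
\begin{cases}
\partial_t\rho+v\cdot\nabla\rho=0,\\
v(\cdot,t)=K*\rho(\cdot,t),\\
\rho(\cdot,0)=\chi_{D_0},
\end{cases}
\end{equation}
and its patch solutions $\rho(\cdot,t)=\chi_{D_t}$. Our kernels are
\[
K_L=L(\nabla N),\qquad N(x)=\frac1{2\pi}\log|x|,
\]
with $L:\R^2\to\R^2$ linear. The rotation by $\pi/2$ gives the Euler equation, and $L=-\mathrm{Id}$ gives the aggregation kernel $\kag=-\nabla N$.

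For the Euler equation, patches exist globally and are unique by the work of Yudovich \cite{Y}. Chemin \cite{Ch}, and then Bertozzi and Constantin \cite{BC}, showed that their boundaries stay in $C^{1,\alpha}$, $0<\alpha<1$. For aggregation, the weak theory is due to Bertozzi, Laurent and L\'eger \cite{BLL}, and the $C^{1,\alpha}$ theorem to Bertozzi, Garnett, Laurent and Verdera \cite{BGLV}. Cantero, Mateu, Orobitg and Verdera \cite{CMOV} and Verdera \cite{V} extended the latter to a class of kernels containing every $K_L$.

The two equations behave differently in $C^2$. Kiselev and Luo \cite{KL} found $C^2$ vortex patches whose curvature becomes unbounded at once. For aggregation, Cantero and Maga\~na \cite[Theorem~1.1]{CM} recently obtained the following result, and our main purpose is to give a simpler proof of it. We include negative times, which require no extra work.

\begin{restatable}[Persistence of $C^2$ patches]{theorem}{persistence}
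\label{thm:persistence}
Suppose that $D_0$ is the bounded domain enclosed by a regular $C^2$ Jordan curve, and let $\chi_{D_t}$ be the solution of \eqref{transport} with $K=\kag$. Then, for each $t\in\R$, the boundary of $D_t$ is again a regular $C^2$ Jordan curve.
\end{restatable}

They also showed that, up to scalar multiples, no other kernel of the family has this property \cite[Theorem~1.2]{CM}.

\begin{restatable}[Classification]{theorem}{classification}
\label{thm:classification}
If $L=c\,\mathrm{Id}$ with $c\in\R$, the conclusion of Theorem~\ref{thm:persistence} holds for $K=K_L$. For any other linear map $L$, there are $T>0$ and a domain $D_0$ enclosed by a regular $C^2$ Jordan curve such that, for $K=K_L$, the curvature of $\partial D_t$ is not in $L^\infty$ at any time $0<t<T$.
\end{restatable}

The proof of Theorem~\ref{thm:persistence} in \cite{CM} rests on the evolution equation for the curvature, so it must first show that the curvature exists. To this end it adapts from \cite{KL} the singular integral formula for the second derivative of the velocity, a fixed-point argument in $W^{2,p}$, and an improved estimate which, combined with the $C^{1,\alpha}$ theorem, makes the $W^{2,p}$ solution global.

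Of these ingredients we keep only the $C^{1,\alpha}$ theorem. That theorem holds for the Euler equation too, so it does not decide the $C^2$ question. Let $\gamma(\cdot,t)$ be the Lagrangian parametrization of $\partial D_t$. In place of the curvature we follow the cross product
\[
W(\xi,\zeta)=\gamma'(\xi)\wedge\gamma'(\zeta),
\]
which involves one derivative only. For aggregation, Cramer's rule and Gauss's angle formula give the exact identity
\[
\partial_tW(\xi,\zeta)+\tfrac12W(\xi,\zeta)=(\zeta-\xi)F(\xi,\zeta),
\]
where $F$ is one absolutely convergent integral, continuous up to the diagonal as soon as $\gamma\in C^{1,3/4}$. We integrate in time, divide by $\zeta-\xi$ and let $\zeta\to\xi$. This shows in a single step that the curvature exists and that it is continuous.

The identity is a two-point version of the equation for $e^{t/2}g^3\kappa$ in \cite[Section~4]{CM}, where $g=|\gamma'|$ and $\kappa$ is the curvature. Gauss's formula and the exponent $3/4$ appear in \cite{CM} as well. In Theorem~\ref{thm:classification}, the mechanism is the one discovered in \cite{KL} and used in \cite{CM}: the flow mixes the curvature with its Hilbert transform. We detect it at a single particle by means of Cauchy's theorem, again without leaving $C^{1,3/4}$.

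\subsection{Outline of the paper}
Section~\ref{sec:holder} recalls the $C^{1,\alpha}$ theorem and computes the evolution of $\gamma'$. The equation for $W$ is derived in Section~\ref{sec:twopoint} and solved in Section~\ref{sec:C2}, which completes the proof of Theorem~\ref{thm:persistence}. Section~\ref{sec:general} is needed only for Theorem~\ref{thm:classification}.

\subsection{Notation, conventions and useful relations}
We identify $\R^2$ with $\CC$ and write $a\wedge b=a_1b_2-a_2b_1=\im(\bar ab)$. Then
\begin{equation}\label{eq:gradN}
\nabla N(z)=\frac1{2\pi\bar z},\qquad \nabla N(z)\wedge b=\frac1{2\pi}\im\frac bz,
\end{equation}
and Cramer's rule for three plane vectors reads
\begin{equation}\label{eq:cramer}
(b\wedge c)\,a=(a\wedge c)\,b-(a\wedge b)\,c.
\end{equation}

Functions on $\T=\R/2\pi\mathbb Z$ are regarded as periodic functions on $\R$. A prime denotes the derivative in the curve parameter, and the time variable is often omitted. For a regular counterclockwise $C^1$ parametrization $\gamma$ of a Jordan curve we write $\gamma'=g\tau$, with $g>0$, $\tau=e^{i\theta}$ and $\theta:\R\to\R$ continuous. The outer normal is $n=-i\tau$, and
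\begin{equation}\label{eq:W}
W(\xi,\eta):=\gamma'(\xi)\wedge\gamma'(\eta)
=g(\eta)\,\gamma'(\xi)\cdot n(\eta)
=g(\xi)g(\eta)\sin\bigl(\theta(\eta)-\theta(\xi)\bigr).
\end{equation}
Passing to arc length is a $C^1$ change of parameter with $C^1$ inverse. Hence the curve is of class $C^2$ exactly when $\theta\in C^1$, and its (distributional) curvature is in $L^\infty$ exactly when $\theta$ is Lipschitz. In both cases $\kappa=\theta'/g$.

\section{\texorpdfstring{$C^{1,\alpha}$ regularity}{C1,alpha regularity}}\label{sec:holder}

We use one result from the theory of patches. For aggregation it is \cite[Theorem~1.2]{BGLV}, in the form in which it is proved there: the solution of the contour dynamics equation given by \cite[Theorem~2.1]{BGLV} continues for all time, and it is the restriction to $\partial D_0$ of the flow of the unique weak solution. For general $L$ it is the main theorem of \cite{CMOV}; see Section~2 of that paper, or \cite{V}.

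\begin{theorem}[Global-in-time regularity in $C^{1,\alpha}$]\label{thm:holder}
Let $0<\alpha<1$, and let $\gamma_0\in C^{1,\alpha}(\T)$ be a regular counterclockwise parametrization of a Jordan curve enclosing $D_0$. Then \eqref{transport} with $K=K_L$ has a patch solution $\chi_{D_t}$, $t\in\R$, which is unique among $C^{1,\alpha}$ patches. There is $\gamma\in C^1(\R;C^{1,\alpha}(\T))$ such that $\gamma(\cdot,t)$ is a bi-Lipschitz counterclockwise parametrization of $\partial D_t$ for every $t$, and
\[
\partial_t\gamma(\xi,t)=v(\gamma(\xi,t),t),\qquad\gamma(\cdot,0)=\gamma_0.
\]
\end{theorem}

From now on $\gamma$ is this solution, with $\alpha=3/4$. Time ranges over an arbitrary compact interval, on which all constants are uniform. Consider the difference quotient
\[
Q(\xi,\eta):=\int_0^1\gamma'\bigl(\eta+r(\xi-\eta)\bigr)\,\diff r,
\qquad\text{so that}\qquad
\gamma(\xi)-\gamma(\eta)=(\xi-\eta)Q(\xi,\eta)
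\]
and $Q(\xi,\xi)=\gamma'(\xi)$. It is continuous in $(\xi,\eta,t)$ and does not vanish when $|\xi-\eta|<2\pi$. By periodicity and compactness,
\begin{equation}\label{eq:chord}
C^{-1}\le|Q(\xi,\eta)|\le C\qquad\text{for }|\xi-\eta|\le\pi+1.
\end{equation}
The H\"older continuity of $\gamma'$ gives
\begin{equation}\label{eq:holder}
|Q(\xi,\eta)-Q(\xi,\zeta)|\le C|\eta-\zeta|^{3/4},\qquad
|W(\xi,\eta)|\le C|\xi-\eta|^{3/4}.
\end{equation}

The next formula is a boundary form of the commutator identity of \cite{BC}; compare \cite{CMOV,V}.

\begin{lemma}[Evolution of the tangent vector]\label{lem:tangent}
For every $\xi$,
\begin{equation}\label{eq:tangent}
\partial_t\gamma'(\xi)=-\int_\T K_L\bigl(\gamma(\xi)-\gamma(\eta)\bigr)\,W(\xi,\eta)\,\diff\eta,
\end{equation}
and the integral converges absolutely.
\end{lemma}

\begin{proof}
We integrate over $|\xi-\eta|\le\pi$, where the integrand is $O(|\xi-\eta|^{-1/4})$ by \eqref{eq:chord} and \eqref{eq:holder}. Let $K^\varepsilon$ be a smooth kernel with $|K^\varepsilon|\le|K_L|$ and $K^\varepsilon(x)=K_L(x)$ for $|x|\ge\varepsilon$. Then $v^\varepsilon=K^\varepsilon*\chi_{D_t}$ tends to $v$ uniformly as $\varepsilon\to0$. By the divergence theorem and \eqref{eq:W},
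\[
(v^\varepsilon\circ\gamma)'(\xi)=-\int_\T K^\varepsilon\bigl(\gamma(\xi)-\gamma(\eta)\bigr)\,W(\xi,\eta)\,\diff\eta.
\]
This integrand differs from the one in \eqref{eq:tangent} only where $|\xi-\eta|\le C\varepsilon$, so the integrals converge uniformly in $\xi$. Their limit is therefore $(v\circ\gamma)'=\partial_t\gamma'$.
\end{proof}

\section{The two-point equation for aggregation}\label{sec:twopoint}

In this section and the next, $K=\kag$. For $|\zeta-\xi|\le1$, including $\zeta=\xi$, define
\begin{equation}\label{eq:F}
F(\xi,\zeta):=\frac1{2\pi}\int_{\xi-\pi}^{\xi+\pi}
\frac{W(\xi,\eta)}{(\xi-\eta)(\zeta-\eta)}\,
\im\frac{Q(\xi,\zeta)\,Q(\zeta,\zeta)}{Q(\xi,\eta)\,Q(\zeta,\eta)}\,\diff\eta.
\end{equation}

\begin{lemma}[Continuity of $F$]\label{lem:F}
The integral \eqref{eq:F} converges absolutely and is continuous in $(\xi,\zeta,t)$.
\end{lemma}

\begin{proof}
The quotient of $Q$'s equals $1$ at $\eta=\zeta$. By \eqref{eq:chord} and \eqref{eq:holder}, its imaginary part is thus $O(|\zeta-\eta|^{3/4})$, and the integrand is bounded by
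\[
C|\xi-\eta|^{-1/4}|\zeta-\eta|^{-1/4}\le C\bigl(|\xi-\eta|^{-1/2}+|\zeta-\eta|^{-1/2}\bigr).
\]
After the substitution $\eta=\xi+r$, the integrands therefore form a uniformly integrable family on $|r|\le\pi$. Along any sequence $(\xi_k,\zeta_k,t_k)\to(\xi,\zeta,t)$ they converge to the integrand at $(\xi,\zeta,t)$ for every $r\ne0,\zeta-\xi$. Vitali's convergence theorem finishes the proof.
\end{proof}

\begin{prop}[Two-point equation]\label{prop:twopoint}
For $0<|\zeta-\xi|\le1$,
\begin{equation}\label{eq:twopoint}
\partial_tW(\xi,\zeta)+\tfrac12W(\xi,\zeta)=(\zeta-\xi)F(\xi,\zeta).
\end{equation}
\end{prop}

\begin{proof}
Write $x=\gamma(\xi)$, $y=\gamma(\eta)$ and $z=\gamma(\zeta)$. Since
$\partial_tW(\xi,\zeta)=\partial_t\gamma'(\xi)\wedge\gamma'(\zeta)-\partial_t\gamma'(\zeta)\wedge\gamma'(\xi)$,
Lemma~\ref{lem:tangent} and \eqref{eq:gradN} give
\[
2\pi\,\partial_tW(\xi,\zeta)=\int_\T\im\left[\frac{W(\xi,\eta)\gamma'(\zeta)}{x-y}-\frac{W(\zeta,\eta)\gamma'(\xi)}{z-y}\right]\diff\eta.
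\]
By \eqref{eq:cramer}, the second numerator equals $W(\xi,\eta)\gamma'(\zeta)-W(\xi,\zeta)\gamma'(\eta)$. Hence
\begin{equation}\label{eq:split}
2\pi\,\partial_tW(\xi,\zeta)
=\int_\T W(\xi,\eta)\im\frac{(z-x)\gamma'(\zeta)}{(x-y)(z-y)}\,\diff\eta
-W(\xi,\zeta)\int_\T\im\frac{\gamma'(\eta)}{y-z}\,\diff\eta.
\end{equation}
By the definition of $Q$, the first integral is $2\pi(\zeta-\xi)F(\xi,\zeta)$. The second converges absolutely, because its integrand is $(\eta-\zeta)^{-1}\im\bigl(Q(\eta,\eta)/Q(\eta,\zeta)\bigr)=O(|\eta-\zeta|^{-1/4})$. Its value is $\pi$, which is Gauss's angle formula. Indeed, by Cauchy's theorem in $D_t\setminus\overline{B_\varepsilon(z)}$, the part of the curve outside the disc $B_\varepsilon(z)$ contributes the angle of the arc $D_t\cap\partial B_\varepsilon(z)$, and this angle tends to $\pi$ as $\varepsilon\to0$.
\end{proof}

\begin{remark}[Role of the kernel]
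What is special to aggregation is the imaginary part in \eqref{eq:F}, which is taken of a number close to $1$ and so supplies a second small factor. For the Euler kernel the same algebra leads to the real part, and this factor is lost.
\end{remark}

\section{\texorpdfstring{Persistence of $C^2$ regularity}{Persistence of C2 regularity}}\label{sec:C2}

It remains to integrate \eqref{eq:twopoint}.

\persistence*

\begin{proof}
Take a regular counterclockwise parametrization $\gamma_0\in C^2(\T)$ of $\partial D_0$. By Theorem~\ref{thm:holder}, $\partial D_t$ is a regular $C^1$ Jordan curve, so we only have to show that $\theta(\cdot,t)\in C^1$. Proposition~\ref{prop:twopoint} gives
\begin{equation}\label{eq:integrated}
e^{t/2}\,\frac{W(\xi,\zeta,t)}{\zeta-\xi}
=\frac{W(\xi,\zeta,0)}{\zeta-\xi}+\int_0^te^{s/2}F(\xi,\zeta,s)\,\diff s.
\end{equation}
Let $\zeta\to\xi$. The right-hand side converges, by Lemma~\ref{lem:F} and because $\gamma_0\in C^2$. In view of \eqref{eq:W}, the quotient $\sin\bigl(\theta(\zeta,t)-\theta(\xi,t)\bigr)/(\zeta-\xi)$ has a limit. Since $\theta$ is continuous, this means that $\theta(\cdot,t)$ is differentiable at $\xi$, and
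\[
e^{t/2}g(\xi,t)^2\,\theta'(\xi,t)
=\gamma_0'(\xi)\wedge\gamma_0''(\xi)+\int_0^te^{s/2}F(\xi,\xi,s)\,\diff s.
\]
The right-hand side is continuous in $\xi$ by Lemma~\ref{lem:F}, and $g$ is continuous and positive. Thus $\theta(\cdot,t)\in C^1$.
\end{proof}

\begin{remark}[$C^{1,1}$ patches]\label{rmk:C11}
If $\gamma_0$ is only of class $C^{1,1}$, the right-hand side of \eqref{eq:integrated} is still bounded. Hence $\theta(\cdot,t)$ is Lipschitz, and we recover the persistence of $C^{1,1}$ regularity observed in \cite{CM}.
\end{remark}

\section{General kernel}\label{sec:general}

Now let $L$ be arbitrary. We examine the boundary near the particle $\xi=0$ through the functionals
\[
\ell_\varepsilon f:=\int_{-\pi}^{\pi}\frac{f(\xi)-f(0)}{(\xi-i\varepsilon)^2}\,\diff\xi,
\qquad\text{where}\qquad
\frac1{(\xi-i\varepsilon)^2}=\frac{\xi^2-\varepsilon^2+2i\varepsilon\xi}{(\xi^2+\varepsilon^2)^2}.
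\]
This kernel is a classical test for pointwise regularity; see for instance \cite{HT}. If $f$ is real and Lipschitz with constant $M$, then for all $\varepsilon>0$
\begin{equation}\label{eq:lip}
|\im\ell_\varepsilon f|\le M\int_\R\frac{2\varepsilon\xi^2}{(\xi^2+\varepsilon^2)^2}\,\diff\xi=\pi M.
\end{equation}

We write $X\approx Y$ when $X-Y$ is bounded uniformly for small $\varepsilon>0$ and for $t$ in a compact interval. The first of the two rules below is a one-point form of Bony's paralinearization \cite{Bo}.

\begin{lemma}[Two rules for $\ell_\varepsilon$]\label{lem:rules}
Let $f=f(\cdot,t)$ be bounded in $C^{3/4}([-\pi,\pi])$ uniformly in $t$.
\begin{enumerate}[\rm(i)]
\item If $f$ takes values in $\R^m$ and $\Phi:\R^m\to\CC$ is smooth, then
$\ell_\varepsilon(\Phi\circ f)\approx\sum_j\partial_j\Phi(f(0))\,\ell_\varepsilon f_j$.
\item Suppose that $f=h\circ\gamma$, where $h$ is bounded and holomorphic on one side of $\partial D_t$ and continuous up to $\partial D_t$. If this side is the exterior, then $\ell_\varepsilon f\approx0$. If it is the interior, then $\ell_\varepsilon\bar f\approx0$.
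\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the remainder of the first-order Taylor expansion of $\Phi$ at $f(0)$ is $O(|\xi|^{3/2})$, so it contributes at most $C\int_{-\pi}^{\pi}|\xi|^{-1/2}\,\diff\xi$.

For (ii), allow $\varepsilon$ to have either sign and put $z=\gamma(0)+i\varepsilon\gamma'(0)$. By \eqref{eq:chord} and \eqref{eq:holder},
\[
R(\xi):=\frac{\gamma(\xi)-z}{\gamma'(0)(\xi-i\varepsilon)}
=1+\frac{\xi}{\xi-i\varepsilon}\,\frac{Q(0,\xi)-Q(0,0)}{Q(0,0)}=1+O(|\xi|^{3/4}).
\]
Thus $|R|\ge1/2$ on a fixed interval $|\xi|\le\delta$, while $|\gamma(\xi)-z|\ge C^{-1}\delta-C|\varepsilon|$ for $\delta\le|\xi|\le\pi$. It follows that $|R|$ has a uniform positive lower bound on $[-\pi,\pi]$ for all small $\varepsilon\ne0$. In particular $z$ stays off the curve as it moves along the normal, so it lies inside for $\varepsilon>0$ and outside for $\varepsilon<0$.

Choose the sign for which $z$ is not on the side where $h$ is defined. We apply Cauchy's theorem to $w\mapsto(h(w)-f(0))/(w-z)^2$, which in the exterior case is $O(|w|^{-2})$ at infinity. After multiplication by $\gamma'(0)$ we get
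\[
0=\int_{-\pi}^{\pi}\frac{f(\xi)-f(0)}{(\xi-i\varepsilon)^2}\,\frac{\gamma'(\xi)}{\gamma'(0)R(\xi)^2}\,\diff\xi
=\ell_\varepsilon f+O\Bigl(\int_{-\pi}^{\pi}|\xi|^{-1/2}\,\diff\xi\Bigr),
\]
since the second fraction is $1+O(|\xi|^{3/4})$. This proves the exterior case. The interior case follows because $\ell_\varepsilon\bar f=\overline{\ell_{-\varepsilon}f}$.
\end{proof}

\begin{prop}[Equation at one particle]\label{prop:Z}
The function $Z_\varepsilon(t):=\ell_\varepsilon\theta(\cdot,t)$ satisfies
\begin{equation}\label{eq:Z}
\partial_tZ_\varepsilon\approx(c_L-iq_L)Z_\varepsilon,
\qquad q_L(t):=\tfrac12(L\tau\wedge\tau)(0,t),
\end{equation}
where $c_L(t)$ is real, continuous and independent of $\varepsilon$.
\end{prop}

\begin{proof}
Set $u=e^{-2i\theta}=\overline{\gamma'}/\gamma'$ and
\[
B(\xi):=\frac1{2\pi i}\int_\T\frac{u(\eta)-u(\xi)}{\gamma(\eta)-\gamma(\xi)}\,\gamma'(\eta)\,\diff\eta,
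\qquad\lambda:=\tfrac12u\bar B.
\]
We have $2iW(\xi,\eta)=\gamma'(\xi)\gamma'(\eta)\bigl(u(\xi)-u(\eta)\bigr)$. So, by \eqref{eq:gradN}, formula \eqref{eq:tangent} becomes $\partial_t\gamma'=-L(\lambda\gamma')$. Therefore
\begin{equation}\label{eq:theta}
\partial_t\theta=\frac{\gamma'\wedge\partial_t\gamma'}{g^2}
=(L\tau\wedge\tau)\re\lambda+\bigl(L(i\tau)\wedge\tau\bigr)\im\lambda.
\end{equation}

We use the classical theorems of Plemelj and Privalov \cite[Chapter~2]{M}. They state that the Cauchy integral $z\mapsto\frac1{2\pi i}\int_\T u\gamma'/(\gamma-z)\,\diff\eta$ of the $C^{3/4}$ density $u$ extends continuously to the curve from each side, with exterior values $B$ and interior values $B+u$, and that $B\in C^{3/4}$. The norm of $B$ is controlled by the $C^{1,3/4}$ norm and the bi-Lipschitz constant of $\gamma$, so it is bounded uniformly in $t$. (This bound is also given by \cite[Theorem~2.2(a)]{BGLV}, since $\lambda\gamma'$ is the derivative of $(\kag*\chi_{D_t})\circ\gamma$.)

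Lemma~\ref{lem:rules} now yields, with all coefficients evaluated at $\xi=0$,
\[
\ell_\varepsilon u\approx-2iuZ_\varepsilon,\qquad
\ell_\varepsilon\bar u\approx2i\bar uZ_\varepsilon,\qquad
\ell_\varepsilon B\approx0,\qquad
\ell_\varepsilon\bar B\approx-\ell_\varepsilon\bar u.
\]
Applying rule (i) to the products $u\bar B$ and $\bar uB$, we find $\ell_\varepsilon\lambda\approx-(2i\lambda+i)Z_\varepsilon$ and $\ell_\varepsilon\bar\lambda\approx2i\bar\lambda Z_\varepsilon$. Equivalently,
\[
\ell_\varepsilon(\re\lambda)\approx\bigl(2\im\lambda-\tfrac i2\bigr)Z_\varepsilon,
\qquad
\ell_\varepsilon(\im\lambda)\approx-\bigl(2\re\lambda+\tfrac12\bigr)Z_\varepsilon.
\]
The right-hand side of \eqref{eq:theta} is a smooth real function of $(\theta,\re\lambda,\im\lambda)$. By rule (i), $\partial_tZ_\varepsilon=\ell_\varepsilon(\partial_t\theta)$ is then a multiple of $Z_\varepsilon$ up to a bounded error, and the only non-real term in the coefficient is $-\frac i2L\tau\wedge\tau$. The coefficient is continuous in $t$, because $B(0,t)$ is, by dominated convergence.
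\end{proof}

We can now prove the second theorem.

\classification*

\begin{proof}
If $L=c\,\mathrm{Id}$, the patch at time $t$ is the aggregation patch at time $-ct$, and Theorem~\ref{thm:persistence} applies.

Otherwise some unit vector $e^{i\theta_*}$ is not an eigenvector of $L$. As in \cite{KL}, we start from a continuous curvature with unbounded Hilbert transform. Take a unit-speed arc with tangent angle
\[
\theta(\xi,0)=\theta_*+\frac{|\xi|}{\log(1/|\xi|)},\qquad|\xi|\le\delta,
\]
where the fraction is $0$ at $\xi=0$. This angle is $C^1$, so for small $\delta$ the arc is a $C^2$ graph. Complete it to a regular counterclockwise $C^2$ Jordan curve $\gamma_0$.

By \eqref{eq:lip}, $\im Z_\varepsilon(0)\approx0$. In $\re Z_\varepsilon(0)$, the regions $|\xi|\le\varepsilon$ and $|\xi|\ge\delta$ give bounded contributions, so
\[
\re Z_\varepsilon(0)\approx2\int_\varepsilon^\delta\frac{\xi}{\log(1/\xi)}\,\frac{\xi^2-\varepsilon^2}{(\xi^2+\varepsilon^2)^2}\,\diff\xi.
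\]
This tends to $+\infty$ as $\varepsilon\to0$ by Fatou's lemma, since $1/(\xi\log(1/\xi))$ is not integrable at $0$.

Put $a(t)=\exp\int_0^tc_L\,\diff s$ and $b(t)=\int_0^tq_L\,\diff s$. Solving \eqref{eq:Z} gives $Z_\varepsilon(t)\approx a(t)e^{-ib(t)}Z_\varepsilon(0)$, and hence
\[
\im Z_\varepsilon(t)\approx-a(t)\sin b(t)\,\re Z_\varepsilon(0).
\]
The choice of $\theta_*$ means that $q_L(0)\ne0$, so there is $T>0$ with $0<|b(t)|<\pi$ for $0<t<T$. At each such time $\im Z_\varepsilon(t)$ is unbounded as $\varepsilon\to0$. By \eqref{eq:lip}, $\theta(\cdot,t)$ is not Lipschitz, that is, $\kappa(t)\notin L^\infty$.
\end{proof}

\begin{remark}[The classification in $C^{1,1}$]
Together with Remark~\ref{rmk:C11}, the same example shows that $K_L$ preserves $C^{1,1}$ boundaries exactly when $L$ is a multiple of the identity, as noted in \cite{CM}.
\end{remark}

\end{document}
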